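\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\Ro}{{\mathbb R}}
\newcommand{\Eo}{{\mathbb E}}
\newcommand{\Fo}{{\mathbb F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newenvironment{proof}
{\par\noindent {\bf Proof}\ }
{\par\strut\hfill$\square$\par\vskip 0.5cm}

\begin{document}

\title{The escort Cram\'er--Rao bound and its optimality\\
from a single variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A short proof is given of Naudts' Cram\'er--Rao bound for a family of
probability distributions and its escort. The two sides of the bound differ by
the variance of one random variable, and the condition for optimality makes this
variable constant. The variational principle for $\phi$-exponential families
receives a short proof as well.
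\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Naudts \cite{N04}. In the canonical ensemble of statistical physics the energy
is an estimator which attains the lower bound of Cram\'er and Rao. For the
probability distribution functions (pdfs) of Tsallis' thermostatistics
\cite{T88} this is in general no longer so. Naudts recovered the property by
computing variances with a second family of pdfs, the escort. His Theorem~1
makes three assertions: a lower bound holds for every escort, a certain
differential condition turns it into an equality, and the same condition
determines the escort expectation of the estimator.

Section 2 proves all three in a few lines. The gap in the bound is written as a
variance. The differential condition says that a certain random variable is
constant. The mean of that variable gives the escort expectation, and its
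covariance with the score closes the gap. Section 3 recalls the
$\phi$-exponential families, to which the result applies. Section 4, which can
be read without the proof in Section 2, treats the other theorem of \cite{N04},
the variational principle. Section 5 sums up.

The earlier proofs known to me treat the bound and its optimality by separate
arguments. In \cite{N04} the bound is taken from the Cauchy--Schwarz
inequality. For optimality the escort expectation is found first. Two further
calculations then relate the information matrix and the Hessian of the scale
function to the covariance matrix. Section 12 of \cite{N08} follows the same
route for finite sample spaces. Harsha and Subramanyam \cite{HS18} quote a
multivariate information inequality together with its equality case. For
special classes of escorts, Dhadumia and Kumar \cite{DK26} project gradients
onto a submanifold, and Dhadumia \cite{D26} also gives a proof from the
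Cauchy--Schwarz inequality and its equality case. The statements in
\cite{HS18,D26} require an invertible information matrix.

The device used below is classical. Expanding a square is the textbook way to
prove the Cauchy--Schwarz inequality, and the reading of the ordinary
Cram\'er--Rao bound as Pythagoras' theorem is developed by Lenstra \cite{L05}.
What is offered here is an arrangement in which one such square proves both the
escort bound and its optimality, with no inequality quoted and no matrix
computed or inverted.

\section{Estimators and escort pdfs}

Let $(p_\theta)$ and $(P_\theta)$ be families of pdfs on a measure space
$(\Omega,\mu)$, with $\theta$ in an open domain $D\subset\Ro^n$. Their
expectations are written $\Eo_\theta$ and $\Fo_\theta$, respectively. Repeated
indices are summed over, and $\partial_k$ stands for
$\partial/\partial\theta^k$.

\begin{definition}
Random variables $c_1,\dots,c_n$ form an {\sl estimator} of $(p_\theta)$, with
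{\sl scale function} $F$, if $\Eo_\theta c_k=\partial_kF(\theta)$ for all $k$
and $\theta$.
\end{definition}

The information matrix and the escort covariance matrix are
\[
g_{kl}=\int_\Omega{\rm d}\mu\,
\frac{\partial_kp_\theta\,\partial_lp_\theta}{P_\theta},
\qquad
\sigma_{kl}=\Fo_\theta c_kc_l-(\Fo_\theta c_k)(\Fo_\theta c_l).
\]
The standing assumptions of this section are those used tacitly in \cite{N04}.
The derivatives and integrals which occur exist, $\partial_kp_\theta$ vanishes
where $P_\theta$ does, and $\Eo_\theta c_k$ may be differentiated under the
integral sign:
\begin{equation}
\partial_l\partial_kF=\int_\Omega{\rm d}\mu\,c_k\,\partial_lp_\theta .
\label{diff}
\end{equation}

\begin{theorem}[Naudts]
\label{main}
Let $c$ be an estimator of $(p_\theta)$ with scale function $F$, and suppose
that
\begin{equation}
\Fo_\theta\frac{\partial_kp_\theta}{P_\theta}=0,\qquad k=1,\dots,n.
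\label{reg}
\end{equation}
Then all $u,v\in\Ro^n$ satisfy
\begin{equation}
\frac{u^ku^l\sigma_{kl}}{\big[u^kv^l\,\partial_l\partial_kF\big]^2}
\ge\frac1{v^kv^lg_{kl}}.
\label{bound}
\end{equation}
Suppose in addition that there are functions $Z>0$ and $G$ on $D$ with
\begin{equation}
\partial_kp_\theta(x)=Z(\theta)P_\theta(x)\,
\partial_k\big[G(\theta)-\theta^lc_l(x)\big]
\label{escort}
\end{equation}
for all $k$ and $\theta$ and $\mu$-almost all $x$. Then (\ref{bound}) is an
equality whenever $u=v$, and $\Fo_\theta c_k=\partial_kG$.
\end{theorem}

\begin{proof}
Take variances and covariances with respect to $P_\theta$, and put
\[
A=u^kc_k,\qquad X=\frac{v^l\partial_lp_\theta}{P_\theta}.
\]
By (\ref{reg}), $X$ has mean zero. Hence, by (\ref{diff}),
\[
b:=\Cov(A,X)=u^kv^l\,\partial_l\partial_kF,\qquad
\gamma:=\Var X=v^kv^lg_{kl}.
\]
Since $\Var A=u^ku^l\sigma_{kl}$, the bound is the identity
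\begin{equation}
\frac{\Var A}{b^2}-\frac1\gamma
=\Var\Big(\frac Ab-\frac X\gamma\Big)\ge0 .
\label{gap}
\end{equation}

If (\ref{escort}) holds and $u=v$, then $X+ZA$ is almost surely the constant
$Zu^k\partial_kG$. Taking its mean gives $u^k\Fo_\theta c_k=u^k\partial_kG$ for
every $u$. Taking its covariance with $X$ gives $\gamma+Zb=0$. Therefore
$A/b-X/\gamma=-(X+ZA)/\gamma$ is constant, and the variance in (\ref{gap})
vanishes.
\end{proof}

The quotients in (\ref{bound}) presuppose $b\gamma\ne0$. With denominators
cleared, as $b^2\le\gamma\Var A$, the theorem holds without this restriction.
Indeed, $\gamma=0$ forces $X=0$ almost surely and so $b=0$. For $b=0$ the
inequality is trivial, and in the optimal case $\gamma=-Zb=0$ makes it an
equality.

Whether (\ref{escort}) is necessary for optimality is left open in \cite{N04}.
The proof uses only that $X+ZA$ is constant, and this is a weaker requirement.

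\paragraph{Example}
Let $\mu$ be the counting measure on $\{0,1,2\}$, and let $c_k$ be the indicator
of the point $k$, for $k=1,2$. For $\theta=(s,t)$ near the origin put $a=1+2s$
and
\[
p_\theta=\Big(\tfrac13+s+s^2+t,\ \tfrac13-2s-s^2+t,\ \tfrac13+s-2t\Big),
\qquad
P_\theta=\frac{(a,a,1)}{2a+1}.
\]
Then (\ref{reg}) holds, and $c$ is an estimator with
$F=(s+t)/3-s^2-s^3/3+st-t^2$. One has
\[
\partial_sp_\theta=(a,-a-1,1),\qquad \partial_tp_\theta=(1,1,-2).
\]
With $Z=(2a+1)^2/a$ this reads
$\partial_kp_\theta=ZP_\theta\,(\Fo_\theta c_k-c_k)$. Hence $X+ZA$ is constant
for $u=v$, and the bound is optimal. However, (\ref{escort}) would give
$\partial_sG=a/(2a+1)$ and $\partial_tG=1/(2a+1)$. No such $G$ exists, because
the first expression does not depend on $t$ while the second depends on $s$.

\section{The $\phi$-exponential family}

The definitions of this section are from \cite{N04}. Let $\phi$ be strictly
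positive and non-decreasing on $(0,+\infty)$, and put
\[
\ln_\phi(s)=\int_1^s\frac{{\rm d}w}{\phi(w)}.
\]
The inverse function $\exp_\phi$ is given the value $0$ below the range of
$\ln_\phi$ and the value $+\infty$ above it. A family of pdfs is
$\phi$-exponential if
\[
p_\theta(x)=\exp_\phi\big(G(\theta)-\theta^kc_k(x)\big).
\]
Let $w_\theta$ equal $\phi(p_\theta)$ where $p_\theta>0$ and $0$ elsewhere.
Whenever the chain rule applies, it gives
$\partial_kp_\theta=w_\theta\,(\partial_kG-c_k)$. If
$Z=\int{\rm d}\mu\,w_\theta$ is finite, this is (\ref{escort}) for the escort
$P_\theta=w_\theta/Z$. Theorem \ref{main} then shows that the family attains
the bound.

\section{Information content}

Assume that $K(s)=\int_0^s{\rm d}w\,w/\phi(w)$ is finite, and let
$\chi(w)=1/K(1/w)$. The information content of a pdf $p$ is defined in
\cite{N04} as
\[
I_\phi(p)=\int_\Omega{\rm d}\mu\,h(p),\qquad h(s)=s\ln_\chi(1/s),\quad h(0)=0.
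\]
A substitution and an integration by parts give
\[
\ln_\chi(1/s)=\int_s^1{\rm d}w\,\frac{K(w)}{w^2}
=\frac{K(s)}s-K(1)-\ln_\phi(s).
\]
By Fubini's theorem $K(s)=\int_0^s{\rm d}w\,[\ln_\phi(s)-\ln_\phi(w)]$. Hence
\begin{equation}
h(s)=-K(1)\,s-\int_0^s{\rm d}w\,\ln_\phi(w),\qquad s\ge0.
\label{h}
\end{equation}

Below, $\Eo_p$ is the expectation with respect to $p$, and $p$ runs over the
pdfs for which $I_\phi(p)$ and $\Eo_p\theta^kc_k$ converge. As in \cite{N04},
the $p_\theta$ are supposed to be among them, and the domain $D$ is connected.
No escort is needed, and (\ref{diff}) is not assumed.

\begin{theorem}[Naudts]
\label{var}
Let $(p_\theta)$ be $\phi$-exponential, and let $c$ be an estimator of it with
scale function $F$. Then, for some constant $F_0$,
\[
F(\theta)=F_0+\min_p\big\{\Eo_p\theta^kc_k-I_\phi(p)\big\},
\]
and $p_\theta$ attains the minimum. Consequently $F$ is concave, and $p_\theta$
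has maximal information content among the pdfs with
$\Eo_p\theta^kc_k=\Eo_\theta\theta^kc_k$.
\end{theorem}

\begin{proof}
Let $y=G(\theta)-\theta^kc_k(x)$. By (\ref{h}),
\[
h(s)+\big(K(1)+y\big)s=\int_0^s{\rm d}w\,\big[y-\ln_\phi(w)\big].
\]
The integrand is positive for $w<\exp_\phi(y)$ and negative for
$w>\exp_\phi(y)$. The expression is therefore largest at $s=p_\theta(x)$, also
when $p_\theta(x)=0$. Compare with $s=p(x)$ and integrate over $x$. The terms
with $K(1)+G(\theta)$ cancel by normalization, which leaves
\begin{equation}
\Eo_p\theta^kc_k-I_\phi(p)\ \ge\
\Eo_\theta\theta^kc_k-I_\phi(p_\theta)=:\Phi(\theta).
\label{min}
\end{equation}
Take $p=p_\eta$ in (\ref{min}), and then exchange $\theta$ and $\eta$. The
result is
\begin{equation}
(\theta^k-\eta^k)\,\partial_kF(\theta)\le\Phi(\theta)-\Phi(\eta)
\le(\theta^k-\eta^k)\,\partial_kF(\eta).
\label{sandwich}
\end{equation}
In particular, $\partial_kF$ is monotone along each segment in $D$ parallel to
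the $k$-th axis. Being a derivative it has no jumps, so it is continuous there.
Now (\ref{sandwich}) gives $\partial_k\Phi=\partial_kF$, so that $F-\Phi$ is
constant. Finally, $\Phi$ is concave because it is the minimum of the affine
functions $\theta\mapsto\theta^k\Eo_\eta c_k-I_\phi(p_\eta)$, and the maximum
property of $p_\theta$ is contained in (\ref{min}).
\end{proof}

The arXiv version of \cite{N04} has ``convex'' in place of ``concave'', which
is a slip. The pointwise maximization above is the standard Fenchel--Young
argument; see for instance \cite{FY25} for the Tsallis case. The two-sided
estimate (\ref{sandwich}) appears in Section 10 of \cite{N08}, for countable
sample spaces and with continuity as a hypothesis.

\section{Discussion}

The proof of Theorem \ref{main} consists of the identity (\ref{gap}) and two
moments of a constant. Compared with \cite{N04}, it drops the appeal to the
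Cauchy--Schwarz inequality and the two calculations leading to $g=Z^2\sigma$
and $\partial^2F=-Z\sigma$. Optimality also no longer depends on finding the
escort expectation first. Compared with \cite{HS18,D26}, it needs neither an
inverse of $g$ nor a quoted equality case.

The saving is modest in absolute terms, since the original proof is not long,
and little is left to remove. To see this, take any pdf $P$, a square
integrable $A$ and a bounded $X$ of mean zero. Put $p_\theta=(1+\theta X)P$ for
small $|\theta|$, $P_\theta=P$ and $c=A$. The bound then states that
$\Cov(A,X)^2\le\Var A\,\Var X$. Every proof of Theorem \ref{main} thus
establishes this form of the Cauchy--Schwarz inequality, and the proof given
here is barely longer than the usual proof of that inequality alone.

For Theorem \ref{var}, the argument dispenses with the Bregman divergence and
with differentiation under the integral sign, both used in \cite{N04}. It also
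covers pdfs with a cutoff, which are treated as a separate case in \cite{N08}.

\end{document}
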